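\documentclass{article}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\GJ}{\mathfrak{J}_{n,h}(\mathfrak{X})}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\eps}{\boldsymbol{\varepsilon}}
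\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\grlex}{\mathrm{grlex}}

\title{A short proof of the multivariate $P$- and $Q$-polynomial properties
of generalized Johnson association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A commutative association scheme $\frakX$ of class $d$ gives rise to a
generalized Johnson association scheme $\GJ$, whose vertices are partial maps
defined at $h$ out of $n$ points. Kurihara proved that $\GJ$ is a commutative
association scheme, and that it is $(d+1)$-variate $P$- and $Q$-polynomial when
$1\le h\le n-1$. We give a short, self-contained proof of this theorem, with the
same index sets, monomial orders and generators. One product formula for a
generating matrix gives both the association scheme and a chain of ideals of its
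Bose--Mesner algebra. The $Q$-polynomial property follows from this chain by a
dimension count, and the $P$-polynomial property follows from a triangle
inequality. No orthogonal polynomials are used. In an appendix, we read off the
first eigenmatrix from the same formula.
\end{abstract}

\section{Introduction}\label{sec:introduction}

We write $\NN$ for the set of nonnegative integers and $|\balpha|$ for the sum
of the entries of a vector $\balpha$. Fix a commutative association scheme
$\frakX$ on a set $X$ of size $v$, with relations $R_0,\ldots,R_d$, where $R_0$
is the diagonal. Fix also integers $n\ge1$ and $0\le h\le n$. We encode a partial
map from $\{1,\ldots,n\}$ to $X$ as a word $\theta=\theta_1\cdots\theta_n$ over
$X\cup\{\star\}$, the extra letter $\star$ marking the undefined values. Let
$\Theta$ be the set of words with exactly $h$ letters in $X$.

Given $\theta,\eta\in\Theta$, call a position $a$ \emph{common} if
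$\theta_a,\eta_a\in X$. A common position has \emph{type $i$} if
$(\theta_a,\eta_a)\in R_i$. Any other position has type $(X,\star)$, $(\star,X)$
or $(\star,\star)$, according to which of $\theta_a,\eta_a$ equal $\star$.
If there are $h-t$ common positions, then these three types occur $t$, $t$ and
$n-h-t$ times, respectively. Let $\alpha_i$ be the number of positions of type
$i$, and put $\balpha=(\alpha_1,\ldots,\alpha_d)$. Then
$\alpha_0=h-t-|\balpha|$, and $(t,\balpha)$ lies in
\[
 \Lambda=\{(t,\balpha)\in\NN\times\NN^d:\ t\le n-h,\ \ t+|\balpha|\le h\}.
\]
Every element of $\Lambda$ occurs, because the types of the $n$ positions can be
prescribed independently.

\begin{definition}
The vector $\cS(\theta,\eta)=(t,\balpha)$ is the \emph{label} of
$(\theta,\eta)$. The pairs with this label form a relation $R_{t,\balpha}$, with
adjacency matrix $A_{t,\balpha}$. The set $\Theta$ with these relations is the
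\emph{generalized Johnson association scheme} $\GJ$.
\end{definition}

We give a new proof of the main theorem of Kurihara \cite{Kurihara2026}.

\begin{maintheorem}
For every commutative association scheme $\frakX$ of class $d$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\GJ$ is a commutative association scheme for $0\le h\le n$
\textup{(Theorem~\ref{thm:scheme}\,(i))};
\item it is $(d+1)$-variate $P$-polynomial for $1\le h\le n-1$
\textup{(Theorem~\ref{thm:scheme}\,(ii))};
\item it is $(d+1)$-variate $Q$-polynomial for $1\le h\le n-1$
\textup{(Theorem~\ref{thm:Q})}.
\end{enumerate}
\end{maintheorem}

The cases $d=0$ and $d=1$ of the construction are the Johnson and the nonbinary
Johnson association schemes. Ceccherini-Silberstein--Scarabotti--Tolli
\cite{CST2006} treated the case in which $\frakX$ comes from a finite Gelfand
pair. Bivariate polynomial association schemes were introduced by
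Bernard--Cramp\'e--Poulain d'Andecy--Vinet--Zaimi \cite{BCPVZ2024}, and the
multivariate notion in the theorem is that of Bannai--Kurihara--Zhao--Zhu
\cite{BKZZ2025}. For Gelfand pairs, (ii) is Theorem~4.5 in \cite{BKZZ2025}, and
(iii) was left open there. For $d=1$, part (iii) was obtained by
Cramp\'e--Vinet--Zaimi--Zhang \cite{CVZZ2024} when $n\ge2h-1$, and by
Bannai--Kurihara--Zhao--Zhu \cite{BKZZ2024} in general.

In \cite{Kurihara2026}, parts (i) and (ii) rest on an explicit count of the
product of each generator with each adjacency matrix. For (iii), the primitive
idempotents are built from those of Johnson association schemes, and the second
eigenmatrix is computed. The Krein parameters then become sums of triple products
of Hahn polynomials, which are controlled by orthogonality and by the
$Q$-polynomial property of the extensions of $\frakX$.

Our proof needs none of these steps. The only outside fact it uses is that a
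commutative Bose--Mesner algebra has a basis of primitive idempotents. We
introduce one generating matrix $K(\bx)$ and compute the products $K(\bx)K(\by)$
and $K(\bx)\circ K(\by)$ position by position. The first product proves (i), and
shows that the coefficients of $K(\bx)$, taken in increasing order, span a chain
of ideals. The second shows that this chain is compatible with the Hadamard
product. Each proper step of the chain adds one primitive idempotent, and this
labelling gives (iii). Part (ii) comes from the triangle inequality for the
Hamming distance.

Several of these ideas have earlier sources. For $d=0$, the coefficients of
$K(\bx)$ are the matrices with entries $\binom{|A\cap B|}{k}$, indexed by
$h$-sets $A,B$. Their triangular relation to the primitive idempotents goes back
to Delsarte \cite{Delsarte1973,Delsarte1976}; see also Wilson \cite{Wilson1982}.
In that case the generating matrix, and an equivalent form of
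Lemma~\ref{lem:product}, appear in Sections~3 and~4 of
Ghareghani--Ghorbani--Mohammad-Noori \cite{GGM2012}. For $h=n$, the matrix
$K(\bx)$ is the tensor-power generating function used by Godsil
\cite{Godsil2010} for extensions. Viewing labels as vector-valued distances that
obey a triangle inequality is due to Bernard--Cramp\'e--Vinet--Zaimi--Zhang
\cite{BCVZZ2023}. Lemma~\ref{lem:Hadamard} parallels the calculation for
extensions in Lemma~3.3 in \cite{Kurihara2026}. What we add is the product
formula over an arbitrary commutative base, and its use with a dimension count in
place of the spectral calculation.

Section~\ref{sec:prelim} contains the definitions and a lemma of linear algebra.
Parts (i) and (ii) are proved in Section~\ref{sec:construction}, and part (iii)
in Section~\ref{sec:Q}. Appendix~\ref{sec:eigenmatrix}, which the proof does not
use, derives the first eigenmatrix and confirms that our labelling of the
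primitive idempotents is the one in \cite{Kurihara2026}.

\section{Association schemes and triangular families}\label{sec:prelim}

\subsection{Bose--Mesner algebras}

Our reference for this subsection is \cite{BannaiIto1984}. A partition of
$X\times X$ into nonempty relations $R_0,\ldots,R_d$ is a \emph{commutative
association scheme} if $R_0$ is the diagonal, transposition permutes the
relations, and their adjacency matrices $A_0,\ldots,A_d$ span a commutative
algebra over $\CC$. This \emph{Bose--Mesner algebra} is also closed under the
Hadamard (entrywise) product $\circ$, whose identity is the all-ones matrix
$J_X$. Its \emph{primitive idempotents} $E_0=v^{-1}J_X,E_1,\ldots,E_d$ form a
second basis. With $F_j=vE_j$, we have
\begin{equation}\label{eq:base}
 F_0=J_X,\qquad F_iF_j=v\,\delta_{ij}F_j,\qquad
 F_i\circ F_j=\sum_{\ell=0}^d q_{ij}^{\ell}F_\ell,
\end{equation}
where the last equation defines the \emph{Krein parameters} $q_{ij}^\ell$.
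Multiplying $\sum_ic_iE_i$ by $E_j$ gives $c_jE_j$. Hence \emph{every ideal of
a Bose--Mesner algebra is spanned by the primitive idempotents that it contains}.
The word ``ideal'' always refers to the matrix product.

\subsection{Multivariate polynomial structures}

Vectors in $\NN^{d+1}$ are written $\bgamma=(\gamma_0,\ldots,\gamma_d)$, and the
unit vectors are $\eps_0,\ldots,\eps_d$. Let $\preceq$ be a \emph{monomial
order}, that is, a translation-invariant total order on $\NN^{d+1}$ with least
element $\bzero$. Let $D\subseteq\NN^{d+1}$ be a finite set that contains the unit
vectors and is closed under decreasing a coordinate. For $1\le h\le n-1$, the set
$\Lambda$ is of this kind.

Given elements $B_{\bgamma}$ $(\bgamma\in D)$ of a commutative $\CC$-algebra with
identity $B_{\bzero}$, put
$B^{\bgamma}=B_{\eps_0}^{\gamma_0}\cdots B_{\eps_d}^{\gamma_d}$ for
$\bgamma\in\NN^{d+1}$. Consider the following conditions.
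\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3.2em]
\item\label{P1}
For $\bgamma\in D$, the element $B_{\bgamma}$ is a linear combination of the
$B^{\bdelta}$ with $\bdelta\in D$ and $\bdelta\preceq\bgamma$, in which
$B^{\bgamma}$ has a nonzero coefficient.
\item\label{P2}
For $\bgamma\in D$ and $0\le i\le d$, the element $B^{\bgamma+\eps_i}$ is a linear
combination of the $B^{\bdelta}$ with $\bdelta\in D$ and
$\bdelta\preceq\bgamma+\eps_i$.
\end{enumerate}

\begin{definition}[\cite{BKZZ2025}]
A commutative association scheme on a set $Y$ is \emph{$(d+1)$-variate
$P$-polynomial} on $D$ with respect to $\preceq$ if its adjacency matrices can be
indexed by $D$ so that \ref{P1} and \ref{P2} hold for the matrix product.
It is \emph{$(d+1)$-variate $Q$-polynomial} on $D$ with respect to $\preceq$ if
its primitive idempotents, multiplied by $|Y|$, can be indexed by $D$ so that
\ref{P1} and \ref{P2} hold for the Hadamard product.
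\end{definition}

We verify both properties through the following notion. It allows zero and
linearly dependent members.

\begin{definition}\label{def:triangular}
For a family $(B_{\bgamma})_{\bgamma\in\NN^{d+1}}$ in a commutative
$\CC$-algebra, put
\[
 V_{\bgamma}=\Span\{B_{\bdelta}:\bdelta\prec\bgamma\},\qquad
 L_{\bgamma}=\CC^{\times}B_{\bgamma}+V_{\bgamma}.
\]
The family is \emph{triangular} if $B_{\bzero}$ is the identity and
$B_{\bgamma}B_{\bdelta}\in L_{\bgamma+\bdelta}$ for all $\bgamma,\bdelta$.
\end{definition}

Part (ii) below is a form of the sufficiency in Propositions~2.15 and~2.16 in
\cite{BKZZ2025}.

\begin{lemma}\label{lem:triangular}
Let $(B_{\bgamma})$ be a triangular family.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $L_{\bgamma}L_{\bdelta}\subseteq L_{\bgamma+\bdelta}$ and
$B^{\bgamma}\in L_{\bgamma}$ for all $\bgamma,\bdelta\in\NN^{d+1}$.
\item If $B_{\bgamma}=0$ for all $\bgamma\notin D$, then \ref{P1} and \ref{P2}
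hold.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\bgamma'\preceq\bgamma$ and $\bdelta'\preceq\bdelta$, with at least one
inequality strict, then
$B_{\bgamma'}B_{\bdelta'}\in L_{\bgamma'+\bdelta'}\subseteq V_{\bgamma+\bdelta}$.
Expanding a product gives the first claim in (i), and the second follows by
induction on $|\bgamma|$. In the situation of (ii), part (i) expresses
$(B^{\bgamma})_{\bgamma\in D}$ in terms of $(B_{\bgamma})_{\bgamma\in D}$ by a
triangular matrix with nonzero diagonal. Inverting this matrix gives \ref{P1}.
Then \ref{P2} follows from $B^{\bgamma+\eps_i}\in L_{\bgamma+\eps_i}$ and
\ref{P1}.
\end{proof}

\section{The association scheme and its multivariate
\texorpdfstring{$P$}{P}-polynomial property}\label{sec:construction}

Let $\preceq_{\grlex}$ be the order that compares vectors first by the sum of
their entries and then lexicographically. As in \cite{Kurihara2026}, we order the
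labels by the monomial order
\[
 (t,\balpha)\prec_P(t',\balpha')
 \quad\Longleftrightarrow\quad
 t<t',\ \text{ or }\ t=t'\text{ and }\balpha\prec_{\grlex}\balpha'.
\]

\begin{theorem}\label{thm:scheme}
Let $\frakX$ be commutative of class $d$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $0\le h\le n$, the relations $R_{t,\balpha}$ form a commutative
association scheme on $\Theta$.
\item For $1\le h\le n-1$, the labelling $(A_{t,\balpha})$ makes it
$(d+1)$-variate $P$-polynomial on $\Lambda$ with respect to $\preceq_P$.
\end{enumerate}
\end{theorem}

\subsection{The generating matrix and the product formula}

Let $\cA$ be the linear span of the $A_{t,\balpha}$, so that
$\dim\cA=|\Lambda|$. For $\bx=(x_0,\ldots,x_d)$, put
\[
 M(\bx)=J_X+\sum_{j=0}^dx_jF_j=(1+x_0)J_X+\sum_{j=1}^dx_jF_j.
\]
Define the \emph{generating matrix} $K(\bx)$, indexed by $\Theta$, and its
coefficients $K_{\bgamma}$ by
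\begin{equation}\label{eq:K}
 K(\bx)_{\theta,\eta}=\prod_{a\text{ common}}M(\bx)_{\theta_a,\eta_a},
 \qquad
 K(\bx)=\sum_{\bgamma\in\NN^{d+1}}\bx^{\bgamma}K_{\bgamma}.
\end{equation}
Thus $K_{\bzero}=J_\Theta$, the matrix $K_{\eps_0}$ has the value $h-t$ on
$R_{t,\balpha}$, and $K_{\bgamma}=0$ for $|\bgamma|>h$.

As $\bx$ runs over $\CC^{d+1}$, the matrix $M(\bx)$ runs over all linear
combinations $\sum_iw_iA_i$, and in these coordinates
\begin{equation}\label{eq:K-A}
 K(\bx)=\sum_{(t,\balpha)\in\Lambda}
 w_0^{\alpha_0}w_1^{\alpha_1}\cdots w_d^{\alpha_d}A_{t,\balpha}.
\end{equation}
Distinct labels give distinct monomials here. Since the values of a polynomial
span the same space as its coefficients, we obtain
\begin{equation}\label{eq:span}
 \cA=\Span\{K(\bx):\bx\in\CC^{d+1}\}
    =\Span\{K_{\bgamma}:\bgamma\in\NN^{d+1}\}.
\end{equation}

Below, $[z^m]$ extracts the coefficient of $z^m$ from a formal power series in
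$z$.

\begin{lemma}\label{lem:product}
We have
\begin{equation}\label{eq:product}
 K(\bx)K(\by)=\sum_{|\bgamma|\le h}
 c_{\bgamma}(x_0,y_0)\,\bx^{\bgamma}\by^{\bgamma}K_{\bgamma},
\end{equation}
where each $c_{\bgamma}$ is a symmetric polynomial in $x_0$ and $y_0$ alone.
Explicitly, with $g=(1+z+zx_0)(1+z+zy_0)$,
\begin{equation}\label{eq:c}
 c_{\bgamma}(x_0,y_0)
 =v^h\,[z^{h-|\bgamma|}]\,(1+z)^{n-2h+|\bgamma|-\gamma_0}\,g^{h-|\bgamma|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $(\theta,\eta)\in R_{t,\balpha}$. If we agree that an entry of $M(\bx)$ or
$M(\by)$ with an index $\star$ equals $1$, then
\[
 \bigl(K(\bx)K(\by)\bigr)_{\theta,\eta}
 =\sum_{\xi\in\Theta}\prod_{a=1}^nM(\bx)_{\theta_a,\xi_a}M(\by)_{\xi_a,\eta_a}.
\]
Let $\xi$ run over all words of length $n$ instead, with a factor $z/v$ for each
letter in $X$. The sum then factors over the positions, and so
\[
 \bigl(K(\bx)K(\by)\bigr)_{\theta,\eta}=v^h\,[z^h]\prod_{a=1}^nf_a,
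 \qquad
 f_a=1+\frac zv\sum_{b\in X}M(\bx)_{\theta_a,b}\,M(\by)_{b,\eta_a}.
\]
By \eqref{eq:base}, the row and column sums of $M(\bx)$ over $X$ are $v(1+x_0)$.
Hence $f_a$ equals $1+z$, $1+z+zx_0$ or $1+z+zy_0$ when $a$ has type
$(\star,\star)$, $(X,\star)$ or $(\star,X)$, respectively. These positions
together contribute $(1+z)^{n-h-t}g^t$.

At a common position, \eqref{eq:base} gives
\[
 f_a=1+z(1+x_0)(1+y_0)+z\sum_{j=1}^dx_jy_j(F_j)_{\theta_a,\eta_a}.
\]
Since $(1+z)\bigl(1+z(1+x_0)(1+y_0)\bigr)=g+zx_0y_0$, this can be written as
\[
 f_a=\frac{g}{1+z}\,M(\bs)_{\theta_a,\eta_a},\qquad
 s_0=\frac{z\,x_0y_0}{g},\qquad
 s_j=\frac{z(1+z)\,x_jy_j}{g}\quad(1\le j\le d).
\]
There are $h-t$ common positions, so $t$ cancels from the exponents:
\[
 \prod_{a=1}^nf_a=(1+z)^{n-2h}g^h\,K(\bs)_{\theta,\eta}.
\]
Now expand $K(\bs)=\sum_{\bgamma}\bs^{\bgamma}K_{\bgamma}$ and take the
coefficient of $z^h$.
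\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}\,\textup{(i)}]
The relation $R_{0,\bzero}$ is the diagonal. Exchanging $\theta$ and $\eta$ fixes
$t$ and permutes the $\alpha_i$ as transposition permutes the $R_i$, so
transposition permutes the $R_{t,\balpha}$. The right-hand side of
\eqref{eq:product} lies in $\cA$ and is symmetric in $\bx$ and $\by$. By
\eqref{eq:span}, $\cA$ is therefore a commutative algebra.
\end{proof}

\subsection{The triangle inequality for labels}

\begin{lemma}\label{lem:triangle}
For $\theta,\xi,\eta\in\Theta$, we have
$\cS(\theta,\eta)\preceq_P\cS(\theta,\xi)+\cS(\xi,\eta)$.
Moreover, if $\cS(\theta,\eta)=\bgamma+\bdelta$ with
$\bgamma,\bdelta\in\NN^{d+1}$, then some $\xi\in\Theta$ satisfies
$\cS(\theta,\xi)=\bgamma$ and $\cS(\xi,\eta)=\bdelta$.
\end{lemma}

\begin{proof}
Write $\cS(\theta,\eta)=(t,\balpha)$ and
$\cS(\theta,\xi)+\cS(\xi,\eta)=(t',\balpha')$. A position of type $(X,\star)$ for
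$(\theta,\eta)$ has that type for $(\theta,\xi)$ or for $(\xi,\eta)$, so
$t\le t'$. Put $\Delta_1=\{a:\theta_a\ne\xi_a\}$ and
$\Delta_2=\{a:\xi_a\ne\eta_a\}$. A label counts only positions at which the two
words differ. Hence $(t,\balpha)=(t',\balpha')$ if $\Delta_1$ and $\Delta_2$ are
disjoint. Otherwise, since $\theta$ and $\eta$ differ in exactly $2t+|\balpha|$
positions,
\[
 2t+|\balpha|\le|\Delta_1\cup\Delta_2|<|\Delta_1|+|\Delta_2|=2t'+|\balpha'|.
\]
Then either $t<t'$, or $t=t'$ and $|\balpha|<|\balpha'|$. In both cases
$(t,\balpha)\prec_P(t',\balpha')$.

For the second claim, choose $\gamma_0$ positions of type $(X,\star)$, $\gamma_0$
positions of type $(\star,X)$, and $\gamma_i$ positions of type $i$ for each
$i\ge1$. Let $\xi$ agree with $\eta$ at the chosen positions and with $\theta$
elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}\,\textup{(ii)}]
Put $A_{\bgamma}=0$ for $\bgamma\notin\Lambda$. By Lemma~\ref{lem:triangle}, the
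product $A_{\bgamma}A_{\bdelta}\in\cA$ involves only matrices $A_{\brho}$ with
$\brho\preceq_P\bgamma+\bdelta$, and $A_{\bgamma+\bdelta}$ has a positive
coefficient if $\bgamma+\bdelta\in\Lambda$. Thus $(A_{\bgamma})$ is triangular,
and Lemma~\ref{lem:triangular}\,(ii) applies.
\end{proof}

\section{A chain of ideals and the multivariate
\texorpdfstring{$Q$}{Q}-polynomial property}\label{sec:Q}

We index the primitive idempotents by $\Lambda$ as well, writing its elements as
$\bgamma=(k,\bbeta)$. The index set $\Lambda^*$ of \cite{Kurihara2026} is the same
set with $k$ written last, and the order used there is
\[
 (k,\bbeta)\prec_Q(k',\bbeta')
 \quad\Longleftrightarrow\quad
 \bbeta\prec_{\grlex}\bbeta',\ \text{ or }\ \bbeta=\bbeta'\text{ and }k<k'.
\]
In this section, $\preceq$ may be any monomial order such that
\begin{equation}\label{eq:order}
 \eps_\ell\prec\eps_i+\eps_j\qquad(1\le i,j\le d,\ \ 0\le\ell\le d).
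\end{equation}
Both $\preceq_Q$ and $\preceq_{\grlex}$ satisfy this condition.

\begin{theorem}\label{thm:Q}
For $1\le h\le n-1$, the association scheme $\GJ$ is $(d+1)$-variate
$Q$-polynomial on $\Lambda$ with respect to every monomial order satisfying
\eqref{eq:order}, and in particular with respect to $\preceq_Q$.
\end{theorem}

From now on, $V_{\bgamma}$ and $L_{\bgamma}$ are the sets of
Definition~\ref{def:triangular} for the family $(K_{\bgamma})$, and the monomials
$K^{\bgamma}$ are formed with the Hadamard product.

\begin{lemma}\label{lem:Hadamard}
The family $(K_{\bgamma})$ is triangular for the Hadamard product.
\end{lemma}

\begin{proof}
By \eqref{eq:base}, we have $M(\bx)\circ M(\by)=M(\bs)$, where now
$s_\ell=x_\ell+y_\ell+\sum_{i,j=0}^dq_{ij}^{\ell}x_iy_j$. Hence \eqref{eq:K}
gives
\[
 K(\bx)\circ K(\by)=K(\bs)=\sum_{\brho}\bs^{\brho}K_{\brho}.
\]
If $q_{ij}^\ell\ne0$, then $\eps_\ell\prec\eps_i+\eps_j$. Indeed, this is
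\eqref{eq:order} when $i,j\ge1$, while $i=0$ forces $\ell=j$ and $j=0$ forces
$\ell=i$. Give the monomial $\bx^{\bgamma}\by^{\bdelta}$ the weight
$\bgamma+\bdelta$. Then $\bs^{\brho}$ is $(\bx+\by)^{\brho}$ plus terms of weight
greater than $\brho$. Comparing coefficients of $\bx^{\bgamma}\by^{\bdelta}$, we
obtain
\[
 K_{\bgamma}\circ K_{\bdelta}\in
 \prod_{j=0}^d\binom{\gamma_j+\delta_j}{\gamma_j}\,K_{\bgamma+\bdelta}
 +V_{\bgamma+\bdelta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:steps}
We have $K_{\bgamma}\notin V_{\bgamma}$ if and only if $\bgamma\in\Lambda$.
\end{lemma}

\begin{proof}
Let $\bgamma=(k,\bbeta)\notin\Lambda$. If $|\bgamma|>h$, then $K_{\bgamma}=0$.
Otherwise $k>n-h$. The entries $h-t$ of $K_{\eps_0}$ take at most $n-h+1\le k$
values, so the $k$th Hadamard power of $K_{\eps_0}$ is a linear combination of
lower powers. Therefore $K^{\bgamma}$ is a linear combination of the
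$K^{(k',\bbeta)}$ with $k'<k$. By Lemmas~\ref{lem:Hadamard}
and~\ref{lem:triangular}\,(i), these lie in $V_{\bgamma}$, while
$K^{\bgamma}\in\CC^\times K_{\bgamma}+V_{\bgamma}$. So
$K_{\bgamma}\in V_{\bgamma}$ in both cases.

List the finitely many nonzero $K_{\bgamma}$ in increasing order of $\bgamma$.
By \eqref{eq:span}, those outside the span $V_{\bgamma}$ of their predecessors
form a basis of $\cA$, so there are $|\Lambda|$ of them. We have just seen that
their indices lie in $\Lambda$. Hence these indices exhaust $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Take the coefficient of $\bx^{(k,\bbeta)}$ in \eqref{eq:product}. The polynomials
$c_{\bgamma}$ do not involve $x_1,\ldots,x_d$, so
\[
 K_{k,\bbeta}\,K(\by)\in\Span\{K_{k',\bbeta}:0\le k'\le k\}
 \qquad(\by\in\CC^{d+1}).
\]
The matrices $K(\by)$ span $\cA$. Consequently, $V_{\bgamma}$ and
$\CC K_{\bgamma}+V_{\bgamma}$ are ideals of $\cA$ for every $\bgamma$, and are
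spanned by primitive idempotents.

For $\bgamma\in\Lambda$, their dimensions differ by one, by
Lemma~\ref{lem:steps}. Let $E_{\bgamma}$ be the unique primitive idempotent in the
larger ideal but not in the smaller. Then $E_{\bgamma}\in L_{\bgamma}$. In
particular, $E_{\bzero}$ is a multiple of $K_{\bzero}$, so
$E_{\bzero}=|\Theta|^{-1}J_\Theta$. For $\bdelta\in\Lambda$ and
$\bgamma\in\NN^{d+1}$, we have $E_{\bdelta}\in V_{\bgamma}$ exactly when
$\bdelta\prec\bgamma$: in that case $L_{\bdelta}\subseteq V_{\bgamma}$, and
otherwise $V_{\bgamma}\subseteq V_{\bdelta}$. Hence the $E_{\bdelta}$ are
distinct, they are all $|\Lambda|$ primitive idempotents, and
\[
 V_{\bgamma}=\Span\{E_{\bdelta}:\bdelta\in\Lambda,\ \bdelta\prec\bgamma\}
 \qquad(\bgamma\in\NN^{d+1}).
\]

Put $F_{\bgamma}=|\Theta|E_{\bgamma}$ for $\bgamma\in\Lambda$, and
$F_{\bgamma}=0$ otherwise. Then $F_{\bgamma}\in L_{\bgamma}$ for all $\bgamma$,
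because $L_{\bgamma}=V_{\bgamma}$ for $\bgamma\notin\Lambda$ by
Lemma~\ref{lem:steps}. Thus the families $(F_{\bgamma})$ and $(K_{\bgamma})$
define the same sets $V_{\bgamma}$ and $L_{\bgamma}$. By
Lemmas~\ref{lem:Hadamard} and~\ref{lem:triangular}\,(i), we have
$F_{\bgamma}\circ F_{\bdelta}\in L_{\bgamma+\bdelta}$, so $(F_{\bgamma})$ is
triangular. Lemma~\ref{lem:triangular}\,(ii) completes the proof.
\end{proof}

\appendix

\section{The first eigenmatrix and the labelling of the primitive idempotents}
\label{sec:eigenmatrix}

We keep the notation of Section~\ref{sec:Q}. Let $P_i(j)$ be the eigenvalue of
$A_i$ on $E_j$, and put $\lambda_j=\sum_{i=0}^dP_i(j)w_i$, a linear form in
$w_0,\ldots,w_d$. The Eberlein polynomials are
\[
 \mathsf E_t(N,H;k)
 =\sum_{u=0}^t(-1)^u\binom ku\binom{H-k}{t-u}\binom{N-H-k}{t-u}.
\]

\begin{proposition}[cf.~Theorem~5.1 in \cite{Kurihara2026}]
Let $(t,\balpha),(k,\bbeta)\in\Lambda$. The eigenvalue of $A_{t,\balpha}$ on
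$E_{k,\bbeta}$ is $0$ if $|\bbeta|>h-t$, and otherwise it is
\begin{equation}\label{eq:eigenvalue}
 v^t\,\mathsf E_t(n-|\bbeta|,h-|\bbeta|;k)\cdot
 [w_0^{\alpha_0}\cdots w_d^{\alpha_d}]\,
 \lambda_0^{h-t-|\bbeta|}\lambda_1^{\beta_1}\cdots\lambda_d^{\beta_d}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\bgamma=(k,\bbeta)$ and $m=h-|\bgamma|$. The eigenvalue of $K(\by)$ on
$E_{\bgamma}$ is the scalar by which $K(\by)$ acts on
$(\CC K_{\bgamma}+V_{\bgamma})/V_{\bgamma}$. By \eqref{eq:product} and
\eqref{eq:c}, this scalar is
\[
 c_{\bgamma}(0,y_0)\,\by^{\bgamma}
 =v^h\by^{\bgamma}\,[z^m]\,(1+z)^{n-h-k}\bigl(1+z(1+y_0)\bigr)^m.
\]
If $M(\by)=\sum_iw_iA_i$, then $\lambda_0=v(1+y_0)$ and $\lambda_j=vy_j$ for
$j\ge1$. The scalar is therefore $\lambda_1^{\beta_1}\cdots\lambda_d^{\beta_d}$
times
\[
 (\lambda_0-v)^k\sum_{r=0}^m\binom mr\binom{n-h-k}{r}v^r\lambda_0^{m-r}
 =\sum_{t=0}^{h-|\bbeta|}
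 v^t\,\mathsf E_t(n-|\bbeta|,h-|\bbeta|;k)\,\lambda_0^{h-t-|\bbeta|}.
\]
By \eqref{eq:K-A}, it remains to take the coefficient of
$w_0^{\alpha_0}\cdots w_d^{\alpha_d}$, a monomial of degree $h-t$.
\end{proof}

The last factor in \eqref{eq:eigenvalue} is the eigenvalue, indexed by $\balpha$
and $\bbeta$, of the extension of $\frakX$ of length $h-t$; see Section~4 in
\cite{Godsil2010}. So \eqref{eq:eigenvalue} is the first eigenmatrix found in
\cite{Kurihara2026}. A primitive idempotent is determined by the eigenvalues of
the adjacency matrices on it. Hence $E_{k,\bbeta}$ does not depend on the choice
of the order in Theorem~\ref{thm:Q}, and it is the idempotent denoted by
$E_{\bbeta,k}$ in \cite{Kurihara2026}. In particular, our generators
$E_{\eps_0},\ldots,E_{\eps_d}$ are those of Theorem~5.3 in \cite{Kurihara2026}.

\end{document}
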